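\documentclass{amsart}

\usepackage{mathptmx, amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}

\begin{document}

\title{Generalized binomial edge ideals of small regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized binomial edge ideal of a graph is generated by the $2$-minors of a generic matrix with $m$ rows whose columns form an edge. For a connected graph with at least $m$ vertices, the quotient ring has regularity at least $m-1$. Kiani, Saeedi Madani and Zhu asked for a characterization of the graphs of regularity $m-1$, and of the graphs of regularity $3$ when $m=3$. We answer both questions as part of a trichotomy that holds for all $m\geq 3$. For $t\leq m$, the graphs of regularity at most $t$ are described by an explicit finite list of forbidden induced subgraphs. For $t=m+1$ there is an explicit list, but no finite one. For every $t\geq m+2$ the answer depends on the field. We also determine the graphs of maximal regularity.
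\end{abstract}
\maketitle

\section{Introduction}

Binomial edge ideals were introduced in \cite{HHHKR} and \cite{Ohtani}, and much of the work on them relates their Castelnuovo--Mumford regularity to the underlying graph. Rauh \cite{Rauh} extended the construction from matrices with two rows to matrices with $m$ rows. We write $I_G(m)\subset S$ for the resulting ideal and set
\[
r_m(G)=\reg S/I_G(m).
\]
Let $G$ be connected with $n$ vertices. Matsuda and Murai \cite{MM} proved that $r_2(G)$ lies between the length of a longest induced path and $n-1$. The upper bound is attained only by paths \cite{KS}, and the graphs with $r_2(G)=2$ were classified in \cite{SK}. For general $m$, Kumar \cite{Kumar} proved that $r_m(G)\leq n-1$, with equality if $n\leq m$. If $n\geq m$, the least possible value is $m-1$. Kiani, Saeedi Madani and Zhu \cite[Theorem 4.3]{KSZ} determined the graphs with $r_3(G)=2$. They then asked for explicit combinatorial characterizations of the graphs with $r_3(G)=3$ \cite[Question 6.1]{KSZ} and of the graphs with $r_m(G)=m-1$ for $m\geq4$ \cite[Question 6.2]{KSZ}.

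The goal of this paper is to answer these questions and to find out how far such characterizations extend. Call a graph $m$-thin if each of its components has at most $m$ vertices that are not cut vertices. These graphs take over the role that unions of paths play for $m=2$. We prove that, for $m\geq3$ and $t\leq m$, thin induced subgraphs are the only obstructions to $r_m(G)\leq t$, see Theorem \ref{main}. In particular, a connected graph with $n\geq m$ vertices has $r_m(G)=m-1$ exactly when it is $(n-m+1)$-connected (Corollary \ref{cor:min}). The condition $r_3(G)\leq3$ amounts to the exclusion of thirteen induced subgraphs (Corollary \ref{cor:three}). We also characterize the graphs with $r_m(G)\leq m+1$ (Theorem \ref{thm:next}) and the connected graphs with $r_m(G)=n-1$ (Proposition \ref{prop:thin}).

The proofs rest on a formula for $r_m(G)$ in terms of chain complexes that do not depend on $m$ (Theorem \ref{thm:formula}). We derive it from the generic initial ideal of $I_G(m)$, computed by Conca, De Negri and Welker \cite{CDW}, and from the theorem of Conca and Varbaro \cite{CV} on squarefree initial ideals. For $m=2$, a related decomposition of local cohomology, indexed by a poset built from the minimal primes, is due to \`Alvarez Montaner \cite{AM}.

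We end with examples showing that the list of obstructions for $t=m+1$ is necessarily infinite, and that for each $t\geq m+2$ the condition $r_m(G)\leq t$ depends on the field. That Betti numbers of ordinary binomial edge ideals can depend on the field was observed in \cite{BMSW}.

\section{The generic initial complex}
\label{section:gin}

Let $K$ be a field, let $m\geq2$, and let $G$ be a simple graph on a set $V$ of $n$ vertices. We write $G_A$ for the subgraph induced on $A\subseteq V$. Set $S=K[x_{ij}\mid i\in[m],\ j\in V]$. The ideal $I_G(m)$ is generated by the minors $x_{ij}x_{\ell k}-x_{ik}x_{\ell j}$ with $i,\ell\in[m]$ and $\{j,k\}$ an edge of $G$. Regularity, depth and the vanishing of homology are unaffected by field extensions, so we may assume that $K$ is infinite.

Give $S$ the $\ZZ^V$-grading by columns and fix a term order with $x_{1j}>\cdots>x_{mj}$ for all $j$. The multigraded generic initial ideal of $I_G(m)$ is its initial ideal after a general linear change of coordinates in each column. We use the following two results. The case $m=2$ of the first one is in \cite{CDG}.

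\begin{theorem}[{\cite[Theorem 5.1]{CDW}}]
\label{thm:gin}
The multigraded generic initial ideal of $I_G(m)$ is generated by the monomials $\prod_{j\in A}x_{i_jj}$ such that $G_A$ is connected and $\sum_{j\in A}i_j\leq m(|A|-1)$.
\end{theorem}

\begin{theorem}[\cite{CV}]
\label{thm:CV}
If a homogeneous ideal $I\subset S$ has a squarefree initial ideal $J$, then $\reg S/I=\reg S/J$ and $\depth S/I=\depth S/J$.
\end{theorem}

It will be convenient to grade simplicial chains by cardinality. For a simplicial complex $\Sigma$, let $\cC(\Sigma)$ be the augmented chain complex over $K$, with a face $F$ in degree $|F|$. Its homology is
\[
\cH_p(\Sigma)=\widetilde H_{p-1}(\Sigma;K).
\]
We allow the void complex, whose chain complex is zero. Hochster's formula for local cohomology \cite[Section 5.3]{BH} gives
\begin{equation}
\label{eq:hochster}
\reg K[\Sigma]=\max p,\qquad \depth K[\Sigma]=\min\,(|F|+p),
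\end{equation}
where $(F,p)$ runs over the pairs with $F\in\Sigma$ and $\cH_p(\lk_\Sigma F)\neq0$. By Hochster's formula for Betti numbers \cite[Section 5.5]{BH}, regularity does not increase on passing to an induced subcomplex.

\begin{definition}
A vector $u\in\NN^V$ is \emph{admissible} if $\sum_{j\in A}(u_j-1)\leq m-1$ for the vertex set $A$ of each component of $G_{\supp u}$. For an admissible $u$ we set
\[
\Lambda_u=\{\,Q\subseteq V\,:\,u+\mathbf 1_Q\text{ is admissible}\,\}.
\]
\end{definition}

An admissible vector has entries at most $m$, and every $u'\in\NN^V$ below it is admissible. Hence $\Lambda_u$ is a simplicial complex.

Label the variable $x_{m+1-a,j}$ by $(a,j)$, and let $\Gamma_G$ be the Stanley--Reisner complex on $[m]\times V$ of the ideal in Theorem \ref{thm:gin}. For $F\subseteq[m]\times V$, let $u(F)_j$ be the largest $a$ with $(a,j)\in F$, or $0$ if there is none. With $a_j=m+1-i_j$, the inequality in Theorem \ref{thm:gin} reads $\sum_{j\in A}(a_j-1)\geq m$. Therefore
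\[
F\in\Gamma_G\quad\Longleftrightarrow\quad u(F)\text{ is admissible}.
\]
If $H$ is an induced subgraph of $G$, then $\Gamma_H$ is an induced subcomplex of $\Gamma_G$. We recover the known inequality $r_m(H)\leq r_m(G)$. Note also that $r_m$ is additive over the components of $G$, because their ideals involve disjoint sets of variables.

\begin{lemma}
\label{lem:links}
We have $r_m(G)=\max p$ and $\depth S/I_G(m)=\min\,(p+\sum_ju_j)$, where $(u,p)$ runs over the pairs with $u$ admissible and $\cH_p(\Lambda_u)\neq0$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:CV} we may apply \eqref{eq:hochster} to $\Gamma_G$. Let $F$ be a face, let $u=u(F)$, and set $F_u=\{(a,j):a\leq u_j\}$. If $F\neq F_u$, any element of $F_u\setminus F$ is a cone point of $\lk F$. So only the faces $F_u$ contribute, and $|F_u|=\sum_ju_j$.

Let $(a,j)$ be a vertex of $\lk F_u$ with $a\geq u_j+2$. In every induced subcomplex of $\lk F_u$ containing $(a,j)$ and $(u_j+1,j)$, the link of $(a,j)$ is a cone with apex $(u_j+1,j)$. Hence these vertices can be deleted one at a time without changing the homology. What remains is isomorphic to $\Lambda_u$.
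\end{proof}

\section{A splitting argument}
\label{section:split}

In this section we decompose the homology of $\Lambda_u$ so as to separate the role of $m$ from that of $G$. The argument is a version, for chain complexes, of the wedge lemma of Ziegler and \v Zivaljevi\'c \cite{ZZ}.

For disjoint sets $W,T\subseteq V$, let $\pi_W(T)$ be the partition of $W$ in which two vertices share a block if and only if they lie in the same component of $G_{W\cup T}$. Removing vertices from $T$ refines this partition.

\begin{definition}
A \emph{packing} of $G$ is a partition $\pi$ of a subset $W\subseteq V$ into non-empty blocks. Its \emph{weight} is
\[
w_m(\pi)=\sum_{C\in\pi}\big(\min\{|C|,m\}-1\big).
\]
Let $\cC(G,\pi)$ be the chain complex with basis the sets $T\subseteq V\setminus W$ such that $\pi_W(T)=\pi$, with $T$ in degree $|T|$. Its differential is the simplicial boundary, with the terms that do not induce $\pi$ omitted. We denote its homology by $\cH_h(G,\pi)$.
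\end{definition}

Thus $\cC(G,\pi)$ is the relative chain complex of a pair of simplicial complexes, consisting of the sets $T$ for which $\pi_W(T)$ refines $\pi$, respectively strictly refines $\pi$. The empty packing is allowed. It gives the full simplex on $V$, which is acyclic unless $V=\emptyset$.

\begin{proposition}
\label{prop:split}
Let $u$ be admissible with support $W$. For $C\subseteq W$ set $a(C)=m-1-\sum_{j\in C}(u_j-1)$, and for a partition $\pi$ of $W$ set $a(\pi)=\sum_{C\in\pi}a(C)$. Then
\[
\cH_p(\Lambda_u)\cong\bigoplus_{\pi}\cH_{p-a(\pi)}(G,\pi)\otimes Z_\pi ,
\]
where $\pi$ runs over the partitions of $W$. Here $Z_\pi$ is a vector space that is non-zero if and only if $0\leq a(C)\leq|C|-1$ for all $C\in\pi$.
\end{proposition}

\begin{proof}
Let $\Sigma_\pi$ be the complex of all $\sigma\subseteq W$ with $|\sigma\cap C|\leq a(C)$ for every $C\in\pi$. It is void if some $a(C)$ is negative, and otherwise it is a join of skeleta of simplices. Its faces have at most $a(\pi)$ elements, and its homology is concentrated in degree $a(\pi)$. Let $Z_\pi$ be the space of cycles of that degree. When all $a(C)\geq0$, it has dimension $\prod_C\binom{|C|-1}{a(C)}$. Choose a linear map $q_\pi\colon\cC(\Sigma_\pi)\to Z_\pi$ that is the identity on $Z_\pi$ and vanishes in degrees below $a(\pi)$. Then $q_\pi$ is a quasi-isomorphism.

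Write a subset of $V$ as $T\cup\sigma$ with $T\subseteq V\setminus W$ and $\sigma\subseteq W$. In $u+\mathbf 1_{T\cup\sigma}$ the entries indexed by $T$ equal $1$. So $T\cup\sigma\in\Lambda_u$ if and only if $\sigma\in\Sigma_{\pi_W(T)}$. Order $V\setminus W$ before $W$ and define
\[
\Phi\colon\cC(\Lambda_u)\longrightarrow\bigoplus_\pi\cC(G,\pi)\otimes Z_\pi,
\qquad
T\cup\sigma\longmapsto T\otimes q_{\pi_W(T)}(\sigma),
\]
with $Z_\pi$ placed in degree $a(\pi)$.

We check that $\Phi$ is a chain map. Let $\pi=\pi_W(T)$. The terms of $\partial(T\cup\sigma)$ that omit an element of $\sigma$ are sent to zero by degree. Now let $v\in T$ be such that $\pi'=\pi_W(T\setminus\{v\})$ differs from $\pi$. Then $\pi'$ has more blocks than $\pi$. Since
\begin{equation}
\label{eq:a}
a(\pi)=(m-1)|\pi|-\sum_{j\in W}(u_j-1),
\end{equation}
we get $a(\pi')>a(\pi)\geq|\sigma|$, and hence $q_{\pi'}(\sigma)=0$. The remaining terms give $\partial\Phi(T\cup\sigma)$.

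Finally, filter both sides by $|T|$. On the associated graded complexes $\Phi$ is the direct sum of the maps $q_{\pi_W(T)}$. Hence $\Phi$ is a quasi-isomorphism.
\end{proof}

\begin{theorem}
\label{thm:formula}
For every graph $G$ and every $m\geq2$ we have
\begin{align*}
r_m(G)&=\max\,\big(\,w_m(\pi)+h\,\big),\\
\depth S/I_G(m)&=\min\,\big(\,|W|+(m-1)|\pi|+h\,\big),
\end{align*}
where $(\pi,h)$ runs over the pairs with $\cH_h(G,\pi)\neq0$, and $W$ is the union of the blocks of the packing $\pi$.
\end{theorem}

\begin{proof}
We combine Lemma \ref{lem:links} with Proposition \ref{prop:split}. A non-zero summand $\cH_h(G,\pi)\otimes Z_\pi$ of $\cH_p(\Lambda_u)$ has $a(C)\leq\min\{|C|,m\}-1$ for every block $C$. Hence $p=a(\pi)+h\leq w_m(\pi)+h$. By \eqref{eq:a} we also have $p+\sum_ju_j=|W|+(m-1)|\pi|+h$.

Conversely, let $\cH_h(G,\pi)\neq0$. Choose $u$ with support $W$ such that $a(C)=\min\{|C|,m\}-1$ for every block $C$. Some $T$ satisfies $\pi_W(T)=\pi$, so each component of $G_W$ lies in a block. Therefore $u$ is admissible. Moreover $Z_\pi\neq0$, and so $\cH_p(\Lambda_u)\neq0$ for $p=w_m(\pi)+h$.
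\end{proof}

Since $w_2(\pi)\leq w_m(\pi)\leq(m-1)\,w_2(\pi)$, every upper bound for ordinary binomial edge ideals yields one for all $m$.

\begin{corollary}
For every graph $G$ we have $r_2(G)\leq r_m(G)\leq(m-1)\,r_2(G)$.
\end{corollary}

\section{Thin graphs and large blocks}
\label{section:thin}

We first introduce the graphs that give our lower bounds. The \emph{rank} $\rk H$ of a graph $H$ is its number of vertices minus its number of components. A vertex is a \emph{cut vertex} if its removal disconnects its component, and a \emph{non-cut vertex} otherwise.

\begin{definition}
A graph is \emph{$m$-thin} if each of its components has at most $m$ non-cut vertices. We let $\tau_m(G)$ be the largest rank of an $m$-thin induced subgraph of $G$.
\end{definition}

The number $\tau_m$ is additive over components and does not increase on passing to induced subgraphs. A graph whose components have at most $m$ vertices is $m$-thin.

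\begin{proposition}
\label{prop:thin}
For every graph $G$ we have $r_m(G)\geq\tau_m(G)$. If $G$ is connected, then $r_m(G)\leq n-1$, with equality if and only if $G$ is $m$-thin.
\end{proposition}

\begin{proof}
Let $H$ be an $m$-thin induced subgraph. Let $\pi$ have one block for each component of $H$, consisting of its non-cut vertices, and let $T_0$ be the set of cut vertices of $H$. Every $v\in T_0$ separates two vertices of the same block: in each of the pieces into which $v$ cuts its component, a vertex farthest from $v$ is a non-cut vertex of $H$. Hence $T_0$ is the only basis element of $\cC(H,\pi)$. Theorem \ref{thm:formula} gives
\[
r_m(G)\geq r_m(H)\geq w_m(\pi)+|T_0|=\rk H .
\]

Now let $G$ be connected and $\cH_h(G,\pi)\neq0$. Then $\pi$ is non-empty, $w_m(\pi)\leq|W|-1$ and $h\leq|V\setminus W|$. Thus $w_m(\pi)+h\leq n-1$. Equality forces $\pi=\{W\}$ and $|W|\leq m$, and it forces the basis element $V\setminus W$ to have boundary zero. The last condition says that each $v\in V\setminus W$ separates two vertices of $W$. So all non-cut vertices lie in $W$, and $G$ is $m$-thin.
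\end{proof}

The next lemma is used to find thin subgraphs.

\begin{lemma}
\label{lem:shrink}
Let $H$ be a connected graph.
\begin{itemize}
\item[(1)] If $z$ is a non-cut vertex of $H$, then all cut vertices of $H$, with at most one exception, are cut vertices of $H-z$.
\item[(2)] Let $0\leq c\leq m$. If $H$ has at least $m+c$ vertices and at least $c$ cut vertices, then $\tau_m(H)\geq m-1+c$.
\end{itemize}
\end{lemma}

\begin{proof}
Say that a non-cut vertex $z$ \emph{destroys} $v$ if $v$ is a cut vertex of $H$ but not of $H-z$. In this case $H-v$ has exactly two components, one of which is $\{z\}$. So $v$ is the only neighbor of $z$, which proves (1). It also shows that, if $H$ has at least four vertices, then each $v$ is destroyed by at most one $z$.

We prove (2) by induction on the number of vertices. If $H$ has exactly $m+c$ vertices, it is $m$-thin of rank $m-1+c$. Otherwise it suffices to find a non-cut vertex $z$ such that $H-z$ has at least $c$ cut vertices. If $c=0$, or if $H$ has more than $c$ cut vertices, any non-cut vertex will do. In the remaining case $H$ has at least four vertices, exactly $c$ cut vertices, and more than $m\geq c$ non-cut vertices. One of the latter destroys nothing.
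\end{proof}

For a non-empty set $W\subseteq V$, consider the simplicial complex on the ground set $V\setminus W$ given by
\[
\Delta_G(W)=\{\,T\subseteq V\setminus W\,:\,W\text{ is not contained in a single component of }G_{W\cup T}\,\}.
\]
The complex $\cC(G,\{W\})$ is the chain complex of the full simplex on $V\setminus W$ modulo $\cC(\Delta_G(W))$. Hence
\begin{equation}
\label{eq:oneblock}
\cH_h(G,\{W\})\cong\cH_{h-1}(\Delta_G(W))\qquad\text{if }W\neq V .
\end{equation}

\begin{lemma}
\label{lem:nonface}
If $|W|\geq m$ and $T$ is a minimal non-face of $\Delta_G(W)$, then
\[
\tau_m(G)\geq m-1+\min\{|T|,m\}.
\]
\end{lemma}

\begin{proof}
By minimality, $G_{W\cup T}$ is connected and each element of $T$ is one of its cut vertices. Now apply Lemma \ref{lem:shrink}(2).
\end{proof}

\begin{lemma}
\label{lem:complex}
Let $\Sigma$ be a simplicial complex on a non-empty ground set, with $\cH_p(\Sigma)\neq0$.
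\begin{itemize}
\item[(1)] $\Sigma$ has a minimal non-face with at least $\min\{p+1,2\}$ elements.
\item[(2)] If $p\geq2$, then $\Sigma$ has a minimal non-face with at least three elements, or its $1$-skeleton has an induced cycle of length at least four.
\end{itemize}
\end{lemma}

\begin{proof}
If all minimal non-faces have at most one element, then $\Sigma$ is void or consists of all subsets of some set. Since it has homology, $\Sigma=\{\emptyset\}$ and $p=0$, and every singleton is a minimal non-face. This proves (1). If all minimal non-faces have at most two elements, then $\Sigma$ is the clique complex of its $1$-skeleton. The clique complex of a chordal graph has no homology in positive dimensions \cite{Fro}, which proves (2).
\end{proof}

We now show that in Theorem \ref{thm:formula} one may take all blocks with fewer than $m$ elements to be components of an induced subgraph. We write $H\sqcup D$ for a disjoint union of graphs, with no edges between $H$ and $D$.

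\begin{proposition}
\label{prop:reduce}
There exist an induced subgraph $H\sqcup D$ of $G$, a packing $\pi$ of $H$ with $b\geq0$ blocks, and an integer $h$, such that
\begin{itemize}
\item[(1)] every component of $D$ has fewer than $m$ vertices,
\item[(2)] every block of $\pi$ has at least $m$ elements,
\item[(3)] $\cH_h(H,\pi)\neq0$ and $r_m(G)=\rk D+b(m-1)+h$.
\end{itemize}
\end{proposition}

\begin{proof}
Consider the triples $(G',\pi',h)$ in which $G'$ is an induced subgraph of $G$, the packing $\pi'$ of $G'$ has $\cH_h(G',\pi')\neq0$, and $w_m(\pi')+h=r_m(G)$. They exist by Theorem \ref{thm:formula}. Choose one for which the number of vertices of $G'$ outside $W'=\bigcup\pi'$ is minimal.

Let $C\in\pi'$ with $|C|<m$. Suppose that a vertex $v\notin W'$ of $G'$ has a neighbor in $C$. Let $\pi^+$ be obtained from $\pi'$ by adding $v$ to $C$. A set $T$ containing $v$ induces $\pi'$ on $W'$ if and only if $T\setminus\{v\}$ induces $\pi^+$ on $W'\cup\{v\}$. Sorting the basis of $\cC(G',\pi')$ according to whether $v\in T$, we obtain a short exact sequence of complexes. It gives an exact sequence
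\[
\cH_h(G'-v,\pi')\longrightarrow\cH_h(G',\pi')\longrightarrow\cH_{h-1}(G',\pi^+).
\]
One of the outer terms is non-zero. Since $w_m(\pi^+)=w_m(\pi')+1$, both possibilities contradict the choice of the triple.

So $C$ has no neighbor in $G'$ outside $W'$. Some set $T$ induces $\pi'$, and the component of $G'_{W'\cup T}$ containing $C$ meets $W'$ only in $C$. It follows that $C$ is the vertex set of a component of $G'$. Let $D$ be the union of the components obtained in this way, write $G'=H\sqcup D$, and let $\pi$ consist of the other blocks. Then $\cC(G',\pi')=\cC(H,\pi)$ and $w_m(\pi')=\rk D+b(m-1)$.
\end{proof}

\section{Small regularity and dependence on the field}
\label{section:main}

From now on $m\geq3$. We begin by locating the cases in which the bound $r_m(G)\geq\tau_m(G)$ can be strict.

\begin{lemma}
\label{lem:cases}
Assume that $r_m(G)>\tau_m(G)$, and let $H,D,\pi,b,h$ be as in Proposition \ref{prop:reduce}. Then one of the following holds:
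\begin{itemize}
\item[(A)] $b=1$, $h\geq3$ and $\tau_m(G)\geq m+1$;
\item[(B)] $b\geq2$, $h\geq1$ and $\tau_m(G)\geq b(m-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W=\bigcup\pi$ and choose $T$ with $\pi_W(T)=\pi$. The blocks of $\pi$ lie in $b$ distinct components of $H_{W\cup T}$, each with at least $m$ vertices. The graph $D$ is $m$-thin. So Lemma \ref{lem:shrink}(2) with $c=0$ gives
\[
\tau_m(G)\geq\rk D+b(m-1).
\]
Hence $h\geq1$, and $H$ has a vertex outside $W$. The empty packing of a non-empty graph has no homology, so $b\geq1$. If $b\geq2$, we are in case (B).

Let $b=1$. By \eqref{eq:oneblock} we have $\cH_{h-1}(\Delta_H(W))\neq0$. Lemmas \ref{lem:complex}(1) and \ref{lem:nonface} give
\[
\tau_m(G)\geq\rk D+m-1+\min\{h,2\}.
\]
Since $r_m(G)=\rk D+m-1+h$ is larger than $\tau_m(G)$, we are in case (A).
\end{proof}

\begin{theorem}
\label{main}
Let $m\geq3$. If $\tau_m(G)\leq m$, then $r_m(G)=\tau_m(G)$. Consequently, for $0\leq t\leq m$ and over every field, the following are equivalent:
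\begin{itemize}
\item[(i)] $r_m(G)\leq t$.
\item[(ii)] No induced subgraph of $G$ is an $m$-thin graph of rank $t+1$ without isolated vertices.
\end{itemize}
The graphs excluded in \textup{(ii)} have at most $2t+2$ vertices.
\end{theorem}

\begin{proof}
Since $2(m-1)\geq m+1$, both cases of Lemma \ref{lem:cases} imply $\tau_m(G)\geq m+1$. Together with Proposition \ref{prop:thin} this proves the first assertion, and it shows that (i) is equivalent to $\tau_m(G)\leq t$.

Take an $m$-thin graph and remove a non-cut vertex that is not isolated. The rank drops by one, and by Lemma \ref{lem:shrink}(1) the graph stays $m$-thin. Removing isolated vertices does not change the rank. Hence $\tau_m(G)\leq t$ is equivalent to (ii). Finally, a graph of rank $t+1$ without isolated vertices has at most $t+1$ components, and so at most $2t+2$ vertices.
\end{proof}

The first corollary answers \cite[Question 6.2]{KSZ}. Isolated vertices do not affect $r_m$, so we exclude them.

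\begin{corollary}
\label{cor:min}
Let $m\geq3$. A connected graph $G$ has $r_m(G)=m-1$ if and only if $n\geq m$ and any $m$ vertices induce a connected subgraph, that is, if and only if $n\geq m$ and $G$ is $(n-m+1)$-connected. A disconnected graph $G$ without isolated vertices has $r_m(G)=m-1$ if and only if $\rk G=m-1$.
\end{corollary}

\begin{proof}
By Theorem \ref{main} and Proposition \ref{prop:thin}, we have $r_m(G)=m-1$ if and only if $\tau_m(G)=m-1$.

Let $G$ be connected. By Lemma \ref{lem:shrink}(2), $\tau_m(G)\geq m-1$ if and only if $n\geq m$. If $G_W$ is disconnected for some $W$ with $|W|=m$, then $\Delta_G(W)$ has a non-empty minimal non-face, and $\tau_m(G)\geq m$ by Lemma \ref{lem:nonface}. Suppose instead that all sets of $m$ vertices induce connected subgraphs. Then so do all larger sets. An induced subgraph of rank at least $m$ has more than $m$ vertices, so it is connected and has no cut vertex. It is therefore not $m$-thin, and $\tau_m(G)\leq m-1$.

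Now let $G$ be disconnected without isolated vertices. Each component contributes at least $1$ to $\tau_m(G)$ and to $\rk G$, and a component with at least $m$ vertices contributes at least $m-1$ to both. So if one of these two numbers equals $m-1$, then all components have fewer than $m$ vertices. In that case $G$ is $m$-thin and $\tau_m(G)=\rk G$.
\end{proof}

For instance, a connected graph has $r_4(G)=3$ if and only if $n\geq4$ and every component of the complement of $G$ is a path, possibly with one vertex, or a cycle of length different from four.

The second corollary answers \cite[Question 6.1]{KSZ}. We write $P_k$ for the path with $k$ vertices. The other graphs are shown in Figure \ref{fig:thin}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.62]
\begin{scope}
\draw[thick] (0,0)--(1,0)--(2,0); \draw[thick] (1,0)--(1,1);
\foreach \x/\y in {0/0,1/0,2/0,1/1} \fill (\x,\y) circle (3pt);
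\node at (1,-0.8) {claw};
\end{scope}
\begin{scope}[shift={(3.4,0)}]
\draw[thick] (2,0)--(1,0)--(0,0)--(0.5,1)--(1,0);
\foreach \x/\y in {0/0,1/0,2/0,0.5/1} \fill (\x,\y) circle (3pt);
\node at (1,-0.8) {paw};
\end{scope}
\begin{scope}[shift={(6.8,0)}]
\draw[thick] (0,0)--(3,0); \draw[thick] (1,0)--(1,1);
\foreach \x/\y in {0/0,1/0,2/0,3/0,1/1} \fill (\x,\y) circle (3pt);
\node at (1.5,-0.8) {fork};
\end{scope}
\begin{scope}[shift={(11.2,0)}]
\draw[thick] (0,0)--(3,0); \draw[thick] (1,0)--(1.5,1)--(2,0);
\foreach \x/\y in {0/0,1/0,2/0,3/0,1.5/1} \fill (\x,\y) circle (3pt);
\node at (1.5,-0.8) {bull};
\end{scope}
\begin{scope}[shift={(15.6,0)}]
\draw[thick] (3,0)--(0,0)--(0.5,1)--(1,0);
\foreach \x/\y in {0/0,1/0,2/0,3/0,0.5/1} \fill (\x,\y) circle (3pt);
\node at (1.5,-0.8) {tadpole};
\end{scope}
\end{tikzpicture}
\caption{The connected $3$-thin graphs of rank $3$ and $4$, other than paths}
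\label{fig:thin}
\end{figure}

\begin{corollary}
\label{cor:three}
We have $r_3(G)\leq3$ if and only if none of the following thirteen graphs is an induced subgraph of $G$:
\begin{itemize}
\item $P_5$, the fork, the bull and the tadpole;
\item $X\sqcup K_2$, where $X$ is $P_4$, the claw or the paw;
\item $P_3\sqcup P_3$, $P_3\sqcup K_3$ and $K_3\sqcup K_3$;
\item $P_3\sqcup2K_2$, $K_3\sqcup2K_2$ and $4K_2$.
\end{itemize}
Such a graph has $r_3(G)=3$ if and only if it has an induced $P_4$, claw, paw, $P_3\sqcup K_2$, $K_3\sqcup K_2$ or $3K_2$. If $G$ is connected, this last condition holds if and only if some vertex is non-adjacent to at least two other vertices.
\end{corollary}

\begin{proof}
The connected $3$-thin graphs of rank $1$ and $2$ are $K_2$, $P_3$ and $K_3$. Those of rank $3$ have four vertices and a cut vertex, so they are $P_4$, the claw and the paw. Those of rank $4$ have five vertices and at least two cut vertices. They have at least three maximal subgraphs without cut vertices, so they are trees or consist of a triangle and two bridges. This leaves $P_5$, the fork, the bull and the tadpole. The two lists are the disjoint unions of these graphs of total rank $4$ and $3$. Now apply Theorem \ref{main}. The last sentence follows from Corollary \ref{cor:min}.
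\end{proof}

At the next value, thin graphs are no longer the only obstructions.

\begin{definition}
An \emph{$m$-ring} in $G$ consists of a set $W$ of at least $m$ vertices and distinct vertices $v_1,\dots,v_\ell\notin W$, with $\ell\geq4$, satisfying the following condition. For $i\neq j$, the set $W$ lies in a single component of $G_{W\cup\{v_i,v_j\}}$ if and only if $i-j\not\equiv\pm1\pmod\ell$.

A \emph{dumbbell} is obtained from two disjoint connected graphs, each with four vertices, by adding one edge that joins a non-cut vertex of the first to a non-cut vertex of the second.
\end{definition}

\begin{theorem}
\label{thm:next}
Let $m\geq3$. Over every field, $r_m(G)\leq m+1$ if and only if the following three conditions hold:
\begin{itemize}
\item[(1)] $\tau_m(G)\leq m+1$;
\item[(2)] $G$ contains no $m$-ring;
\item[(3)] if $m=3$, then $G$ has no induced dumbbell.
\end{itemize}
\end{theorem}

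\begin{proof}
Condition (1) is necessary by Proposition \ref{prop:thin}. If $H$ is the subgraph induced on the vertices of an $m$-ring, then $\Delta_H(W)$ is an $\ell$-cycle. By \eqref{eq:oneblock} we have $\cH_3(H,\{W\})\neq0$, so $r_m(H)\geq m+2$. Next let $H$ be a dumbbell with added edge $\{v,v'\}$, and let $\pi$ consist of the two components of $H-v-v'$. Then $\cC(H,\pi)$ has basis $\emptyset,\{v\},\{v'\}$. Hence $\cH_1(H,\pi)\neq0$ and $r_3(H)\geq4+1$. So (2) and (3) are necessary too.

Conversely, assume $\tau_m(G)\leq m+1<r_m(G)$. We apply Lemma \ref{lem:cases} and set $W=\bigcup\pi$. Since $m\geq3$, Lemma \ref{lem:nonface} shows that the minimal non-faces of $\Delta_H(W)$ have at most two elements.

In case (A) we have $\cH_{h-1}(\Delta_H(W))\neq0$ with $h-1\geq2$. By Lemma \ref{lem:complex}(2), the $1$-skeleton of $\Delta_H(W)$ has an induced cycle of length at least four. Its vertices, together with $W$, form an $m$-ring.

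In case (B), the inequality $b(m-1)\leq m+1$ forces $m=3$ and $b=2$. Write $\pi=\{C,C'\}$ and choose $T$ with $\pi_W(T)=\pi$. Let $N$ and $N'$ be the components of $H_{W\cup T}$ containing $C$ and $C'$. Suppose that $H_C$ is disconnected. Then $\Delta_N(C)$ has a non-empty minimal non-face, and
\[
\tau_3(G)\geq\tau_3(N)+\tau_3(N')\geq3+2,
\]
a contradiction. Hence $H_C$ and, by symmetry, $H_{C'}$ are connected. There is no edge between them. It follows that every set of vertices of $H$ outside $W$ induces either $\pi$ or $\{W\}$, so that $\cC(H,\pi)=\cC(\Delta_H(W))$.

Since $h\geq1$, Lemma \ref{lem:complex}(1) now gives a minimal non-face $\{v,v'\}$ of $\Delta_H(W)$ with two elements. Neither vertex has neighbors in both $C$ and $C'$. So $v$ and $v'$ are adjacent and, after exchanging their names if needed, $v$ has a neighbor in $C$ and $v'$ has a neighbor in $C'$. Choose three vertices of $C$ that induce a connected graph and include a neighbor of $v$, and do the same for $C'$ and $v'$. Together with $v$ and $v'$ they induce a dumbbell.
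\end{proof}

It remains to show that Theorems \ref{main} and \ref{thm:next} cannot be pushed further. Let $\Sigma$ be a simplicial complex of dimension $e\geq1$ with vertex set $U$, and assume that $U\notin\Sigma$. Choose a set $Y$ with $|Y|\geq m$ and a surjection $y\mapsto F_y$ from $Y$ onto the set of facets of $\Sigma$. Let $G(\Sigma)$ be the graph on $U\sqcup Y$ in which $U$ is a clique, $Y$ is independent, and each $y\in Y$ is adjacent to the vertices in $U\setminus F_y$. This graph is connected.

\begin{proposition}
\label{prop:universal}
Let $G$ be the subgraph of $G(\Sigma)$ induced on $U'\sqcup Y'$, where $U'\subseteq U$ and $Y'\subseteq Y$. Let $\Sigma'$ be the complex generated by the sets $F_y\cap U'$ with $y\in Y'$. Then $r_m(G)\leq m+e+1$, and equality implies $\widetilde H_e(\Sigma';K)\neq0$. For $G=G(\Sigma)$, equality holds if and only if $\widetilde H_e(\Sigma;K)\neq0$.
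\end{proposition}

\begin{proof}
Assume $r_m(G)\geq m+e+1$, and let $H,D,\pi,b,h$ be as in Proposition \ref{prop:reduce}. Every edge of $G$ meets the clique $U$. So an induced subgraph of $G$ has at most one component containing an edge. If $b=0$, then $H$ is empty and $r_m(G)=\rk D\leq m-2$, which is impossible. Every block of $\pi$ lies in a component of $H_{W\cup T}$ containing an edge, where $W=\bigcup\pi$ and $\pi_W(T)=\pi$. Hence $\pi=\{W\}$ and $\rk D=0$. It follows that $h\geq e+2$, and $\widetilde H_{h-2}(\Delta_H(W);K)\neq0$ by \eqref{eq:oneblock}.

Since $U$ is a clique and $|W|\geq2$, a set $T$ is a face of $\Delta_H(W)$ if and only if some $y\in W\cap Y$ has no neighbor in $W\cup T$. Equivalently,
\begin{equation}
\label{eq:faces}
(W\cup T)\cap U\subseteq F_y\quad\text{for some }y\in W\cap Y .
\end{equation}
A vertex of $H$ in $Y\setminus W$ would be a cone point of $\Delta_H(W)$, so there is none. Therefore $\Delta_H(W)$ is a subcomplex of $\Sigma'$, which has dimension at most $e$. We conclude that $h=e+2$, that $r_m(G)=m+e+1$, and that $\widetilde H_e(\Sigma';K)\neq0$.

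Finally, for $G=G(\Sigma)$ and $W=Y$, the description \eqref{eq:faces} gives $\Delta_G(Y)=\Sigma$. If $\widetilde H_e(\Sigma;K)\neq0$, then \eqref{eq:oneblock} and Theorem \ref{thm:formula} give $r_m(G)\geq(m-1)+(e+2)$.
\end{proof}

\begin{example}
Let $\Sigma$ be a cycle of length $\ell\geq\max\{m,4\}$, and let $Y$ be its set of edges. By Proposition \ref{prop:universal} we have $r_m(G(\Sigma))=m+2$. For a proper induced subgraph the complex $\Sigma'$ is a proper subcomplex of the cycle, so the regularity is at most $m+1$. Hence the class of graphs with $r_m(G)\leq m+1$ has infinitely many minimal forbidden induced subgraphs.
\end{example}

\begin{example}
Let $t\geq m+2$, and let $\Sigma$ be the $(t-m-2)$-fold suspension of a triangulation of the real projective plane. It has dimension $e=t-m$, and $\widetilde H_e(\Sigma;K)\neq0$ exactly when $K$ has characteristic $2$. By Proposition \ref{prop:universal}, the connected graph $G(\Sigma)$ has $r_m(G(\Sigma))=t+1$ in characteristic $2$, and $r_m(G(\Sigma))\leq t$ in every other characteristic. So for no $t\geq m+2$ can the condition $r_m(G)\leq t$ be expressed in terms of $G$ alone.
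\end{example}

\end{document}
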